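# PROOF OF A CONTINUOUS PHASE TRANSITION IN THE STATIONARY STATE OF SELF-DRIVEN PARTICLES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The transition from no transport to net transport in the Vicsek model is proved for the original rules, in the limit of infinitely many particles at a fixed, sufficiently high density $\rho$. The step length is an arbitrarily small fixed fraction of the system size. For every initial configuration the stationary average velocity vanishes above an explicit critical noise $\eta_c(\rho)$, and it scales near the critical line with exponents $\beta=\delta=1/2$. Neither molecular chaos nor spatial homogeneity is assumed. For an arbitrary fixed speed we also prove that the limit of high density is disordered when $(2\pi-\eta)\sqrt\rho<\pi$. For long steps the corresponding critical value is 4.

---

Phase transitions in equilibrium can often be proved because the stationary distribution is known in advance. Far from equilibrium this distribution is itself unknown, and much of what is believed rests on simulations. A central example is the model of self-driven particles of Vicsek et al. [1]. Their simulations indicated a continuous onset of collective motion, with exponents $\beta\simeq0.45$ in the noise and $\delta\simeq0.35$ in the density. They suggested that the two exponents might coincide.

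Later work explained the stability of the moving phase by hydrodynamic arguments [2], and found that traveling bands make the transition discontinuous in large systems [3]. Random network models have a continuous transition [4], but their relevance was disputed because they lack the coupling between order and density [5]. Kinetic theories retain this coupling [6,7]. The closest predecessor of the present work is that of Ihle [7]. Assuming molecular chaos, he obtained the critical line (4) below and a square-root bifurcation of the homogeneous solution. He also predicted that the transition is continuous as long as the system is not too many steps across.

The rigorous results known to us mostly concern continuous-time kinetic equations, either homogeneous [8] or close to an equilibrium [9], and their derivation over finite times from particles with infinitely many neighbors [10]. For the discrete-time model at fixed particle number, Chen [11] proved that order and disorder both recur when the noise is strong enough. None of these results determines the stationary order parameter of the particles.

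In this work we determine it in a thermodynamic limit with long steps. *We prove that the particle system, started from any configuration, undergoes a continuous transition on Ihle's line, and that $\beta=\delta=1/2$.* This requires excluding all inhomogeneous and time-dependent states, deriving molecular chaos from arbitrary initial data, and showing that the noise selects the moving state. A second result covers any fixed speed, where molecular chaos is not available.

We identify the plane with the complex numbers. There are $N=\rho L^2$ particles in a periodic square of side $L$, and the interaction radius is 1. The rules of Ref. [1] are

$$x_j(t+1)=x_j(t)+v\,e^{i\theta_j(t)},\tag{1}$$

$$\theta_j(t+1)=\Theta_j(t)+\xi_j(t+1),\qquad \Theta_j=\arg S_j,\qquad S_j=\sum_{|x_l-x_j|\le1}e^{i\theta_l},\tag{2}$$

where the $\xi_j$ are independent and uniform in $[-\eta/2,\eta/2]$, with $0<\eta<2\pi$. The order parameter is

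$$v_a=\frac1N\Big|\sum_j e^{i\theta_j}\Big|.\tag{3}$$

Put $n=\pi\rho$ and $a=(2/\eta)\sin(\eta/2)$. Let $W$ be the mean length of a sum of $1+K$ independent uniform unit vectors, where $K$ is Poisson distributed with mean $n$. The control parameter is $\mu=aW$. The identity $|z|=\int_0^\infty[1-J_0(s|z|)]\,ds/s^2$ for the Bessel function $J_0$ puts the critical line $\mu=1$ in the form

$$\frac{2\sin(\eta_c/2)}{\eta_c}\int_0^\infty\Big[1-J_0(s)\,e^{-\pi\rho(1-J_0(s))}\Big]\frac{ds}{s^2}=1.\tag{4}$$

For $\kappa>0$, let $\lambda<1$ be the maximum of $|J_0(2\pi\kappa|k|)|$ over nonzero $k\in\mathbb Z^2$. The two results are as follows.

(A) *Let $v=\kappa L$ with any $\kappa>0$, and fix $1<\mu_1<1/\lambda$. There is a $\rho_0$ such that, whenever $\rho\ge\rho_0$ and $\mu\le\mu_1$, the following holds for some number $\bar v(\eta,\rho)$. For every $\tau>0$ there is a $c>0$ such that, for all large $N$ and all initial configurations,*

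$$\limsup_{t\to\infty}\ \mathbb P\big(|v_a(t)-\bar v|>\tau\big)\le e^{-cN}.\tag{5}$$

*Moreover, with $C$ depending only on $\kappa$ and $\mu_1$,*

$$\bar v=0\quad(\mu\le1),\qquad C^{-1}(\mu-1)\le\rho\,\bar v^2\le C(\mu-1)\quad(1<\mu\le\mu_1).\tag{6}$$

(B) *Fix any $v>0$ and $0<\gamma<\pi$, and let $\eta=2\pi-\gamma/\sqrt\rho$. There is a $C$ such that, for every $L\ge3$ and all initial configurations,*

$$\limsup_{N\to\infty}\ \limsup_{t\to\infty}\ N\langle v_a(t)^2\rangle\le C.\tag{7}$$

We have $\partial\mu/\partial\eta<0$. Also $\partial\mu/\partial\rho>0$, since adding a vector increases the mean length of the sum. Thus (6) gives $\bar v\sim(\eta_c-\eta)^{1/2}$ and $\bar v\sim(\rho-\rho_c)^{1/2}$. By the central limit theorem $W/\sqrt n\to\sqrt\pi/2$, so $2\pi-\eta_c\simeq4/\sqrt\rho$ at high density.

To prove (A), we first study *the kinetic map* that will turn out to govern the particles. Positions now lie on the unit torus, and integrals over the directions $\theta,\Theta$ are normalized to total weight one. Constants $C,c$ depend only on $\kappa$ and $\mu_1$, and $o(1)$ tends to zero uniformly as $n\to\infty$.

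The quantity $A=a\sqrt n$ is bounded, and $A\sqrt\pi/2=\mu+o(1)$. The density of the noise is $g=1+\varepsilon(1-b)$. Here $\varepsilon=2\pi/\eta-1=a(1+o(1))$, and $b$ is the uniform probability density on the forbidden arc of length $2\pi-\eta$. Note that $\varepsilon b\le2$.

For a probability density $f(x,\theta)$, let $S_x$ be the sum of the unit vectors of a Poisson process of directions with intensity $nf(x,\theta)\,d\theta$. Put $\Theta_{x,\theta}=\arg(e^{i\theta}+S_x)$ and

$$(\Phi f)(x,\theta')=\int f(y,\theta)\,\langle g(\theta'-\Theta_{y,\theta})\rangle\,d\theta,\qquad y=x-\kappa e^{i\theta}.\tag{8}$$

This is the long-step form of the equation of Ref. [7], adapted to the updating order (1). Let $J$ denote averaging over a circle of radius $\kappa$. Its Fourier multipliers $J_0(2\pi\kappa|k|)$ decay as $|k|^{-1/2}$, so the kernel of $J^t$ satisfies

$$|J^t(x,y)-1|\le C\lambda^t\qquad(t\ge5).\tag{9}$$

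*Every orbit $f_t=\Phi^tf$ becomes bounded above and below.* Put $\varrho_t=\int f_t\,d\theta$. For $t\ge1$ we have $f_t\le(1+\varepsilon)\varrho_t$, and hence $\varrho_{t+1}\le(1+\varepsilon)J\varrho_t$. By (9), $\varrho_t\le2$ and $f_t\le3$ after a number of steps independent of $n$ and $f$.

From then on, a particle with $K\ge1$ neighbors finds $\Theta$ in any prescribed arc of length $2\pi-\eta$ with probability $o(1)$. Indeed, its neighbors' directions are independent with density at most $1+\varepsilon$. If $K$ stays bounded, their joint density is bounded, and for uniform directions the law of $\Theta$ has no atoms. If $K\to\infty$, we may assume $K\le3n$. Their sum divided by $\sqrt K$ then has bounded mean and is asymptotically a nondegenerate Gaussian.

A particle without neighbors has $\Theta=\theta$, which lies in the arc for a fraction $o(1)$ of the angles in (8). Therefore $f_{t+1}\ge\varrho_{t+1}-o(1)$, and so $\varrho_{t+2}\ge J\varrho_{t+1}-o(1)$. Using (9) again, $3/4\le f_t\le3$ after a bounded number of steps.

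Next we need *the law of $\Theta$* at a point where $1/2\le f\le4$. Write

$$f=1+\frac w{\sqrt n},\qquad m(x)=\int w\,e^{i\theta}d\theta,\qquad |w|(x)=\sup_\theta|w(x,\theta)|.$$

Split $S_x=U+U'$, where $U$ comes from the uniform intensity $n/2$. Except with probability $e^{-cn}$, the number $K$ of terms of $U$ lies between $n/4$ and $n$. Given $K$, the characteristic function of $U/\sqrt n$ is $J_0(|k|/\sqrt n)^K$.

Let $\psi$ be the density of $U/\sqrt n$ on this event. Since $|J_0(s)|\le(1+s^2)^{-c}$, Fourier inversion and dominated convergence show that $\psi$ converges uniformly to a Gaussian. They also bound $\psi(z)$ and its first four derivatives by $C(1+|z|)^{-4}$. Apart from a remainder of mass $e^{-cn}$, the density of $\Theta$ is therefore

$$p(\Theta|\theta,w)=\Big\langle2\pi\int_0^\infty\psi(se^{i\Theta}-Y)\,s\,ds\Big\rangle,\qquad Y=\frac{e^{i\theta}+U'}{\sqrt n}.\tag{10}$$

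The integral and its first four derivatives in $Y$ are bounded by $C(1+|Y|)$. As $U'/\sqrt n$ has mean $m$ and bounded variance, $p\le C(1+|m|)$.

Now let $w$ range over any fixed ball. By the central limit theorem, $p$ converges uniformly to the density $p_\infty(\Theta|m)$ of $\arg(m+G)$, where $G$ has density $e^{-|z|^2}/\pi$. The derivative of a Poisson average with respect to the intensity at a point is the average change caused by adding that point [12]. Each derivative in $w$ thus brings a factor $\sqrt n$ and a finite difference of step $n^{-1/2}$ in $Y$. Hence the first four derivatives of $p$ are bounded, while those of the remainder stay exponentially small. By interpolation, *$p-p_\infty$ is $o(1)$ together with its first three derivatives in $w$.*

The limiting mean direction follows by inserting $z/|z|=(2/\sqrt\pi)\int_0^\infty ze^{-s^2|z|^2}ds$ and putting $s=\tan\varphi$:

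$$H(m)=\Big\langle\frac{m+G}{|m+G|}\Big\rangle=m\,Q(|m|^2),\qquad Q(u)=\frac2{\sqrt\pi}\int_0^{\pi/2}e^{-u\sin^2\varphi}\cos^2\varphi\,d\varphi.\tag{11}$$

Here $Q(0)=\sqrt\pi/2$ and $Q'<0$. The map $H$ is the gradient of the convex function $\langle|m+G|\rangle$, and its Jacobian has eigenvalues $Q$ and $Q+2uQ'$. Consequently $0\le DH\le\sqrt\pi/2$.

We can now show that *every orbit becomes homogeneous*. Split $w=w^0+w^\perp$, where $w^0=\int w\,d\theta$. With primes denoting the next time step, (8) gives

$$\begin{aligned}
m'(x)&=A\int f(y,\theta)\langle e^{i\Theta_{y,\theta}}\rangle\,d\theta,\\
w^{\perp\prime}(x,\theta')&=\varepsilon\sqrt n\int f(y,\theta)\big[1-\langle b(\theta'-\Theta_{y,\theta})\rangle\big]\,d\theta,\\
w^{0\prime}(x)&=Jw^0(x)+\int w^\perp(y,\theta)\,d\theta.
\end{aligned}\tag{12}$$

The first line gives $|m|\le3A$. The second, with the bound on $p$, then gives $|w^\perp|\le C$. The last term of the third line is therefore bounded, and it has zero spatial mean, so by (9) $w^0$ also becomes bounded. Thus $|w|\le M$ after a time $t_1$ independent of $f$, where $M>3A$ is independent of $n$.

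A spatial translate of an orbit is again an orbit. Let $\Delta$ denote the difference between the two, and let $\|w\|$ be the $L^2$ norm of $|w|(x)$. The functions $\Delta H(m)$ and $\Delta w^0$ have zero spatial mean, so $J$ reduces their norms by the factor $\lambda$. From (12) and the estimate of $p-p_\infty$ we get

$$\begin{aligned}
\|\Delta m'\|&\le\lambda\mu_1\|\Delta m\|+o(1)\|\Delta w\|,\\
\|\Delta w^{\perp\prime}\|&\le C\|\Delta m\|+o(1)\|\Delta w\|,\\
\|\Delta w^{0\prime}\|&\le\lambda\|\Delta w^0\|+\|\Delta w^\perp\|.
\end{aligned}\tag{13}$$

Without the $o(1)$ terms this system is triangular, with spectral radius $\lambda\mu_1<1$. For large $n$ the differences therefore decay geometrically. Averaging over translations gives $\|w_t-\bar w_t\|\le Cq^{t-t_1}$ with $q<1$, where the bar denotes the spatial average. Hence $\bar w_t$ follows the map on homogeneous states, up to errors of this size.

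*A homogeneous state* has the form $w=2\,\mathrm{Re}(me^{-i\theta})+r(\theta)$, where $r$ contains the harmonics of order two and higher. For a suitable constant $M'$, the set $|m|\le M$, $|r|\le M'$ contains $\bar w_t$ and is mapped into itself. On this set $m'-AH(m)$ is $o(1)$ with three derivatives. Also $r'$ has three bounded derivatives, and $\partial r'/\partial r=o(1)$.

For each $m$, the equation $r'=r$ therefore has a unique solution $r=\sigma(m)$, with three bounded derivatives. Inserting it into $m'$ defines a function $F(m)$. By rotation and reflection symmetry, $\sigma(m)=O(|m|^2)$ and $F(m)=\chi(|m|)\,m$, with $\chi$ real and even. Moreover $\chi(s)-AQ(s^2)$ is $o(1)$ with two derivatives.

The value $\chi(0)$ can be found exactly. At the uniform state, the derivative of $m'$ in a direction $w$ is $a\langle e^{i\Theta}\sum_lw(\theta_l)\rangle$, where the sum runs over a particle and its neighbors. The higher harmonics drop out by rotation invariance. For $w=2\cos\theta$, which has $m=1$, the sum equals $2|S|\cos\Theta$ and the derivative is $aW$. Thus, for $\mu\ge1/2$,

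$$\chi(0)=\mu,\qquad -Cs\le\chi'(s)\le-cs\qquad(0\le s\le M).\tag{14}$$

For $\mu<1/2$ we simply have $\chi<1$. Since $|F|\le A<M$, we always have $\chi(M)<1$.

If $\mu>1$, there is thus exactly one $m_*>0$ with $\chi(m_*)=1$, and $m_*^2$ is comparable to $\mu-1$. If $\mu\le1$, put $m_*=0$. Then $\bar v=m_*/\sqrt n$ satisfies (6). Let $\Gamma$ be the set of fixed points $(m,\sigma(m))$ with $|m|=m_*$.

*Convergence to $\Gamma$* follows from a Lyapunov function. Put

$$D=|m-F(m)|,\qquad d=|r-\sigma(m)|,\qquad \Pi(m)=\int_0^{|m|}(1-\chi(s))\,s\,ds.$$

Then $\nabla\Pi=m-F(m)$, and the Hessian of $\Pi$ is at most $1+o(1)$ because $DH\ge0$. We have $m'=F(m)+o(1)d$ and $d'\le o(1)d+CD$. Taylor's formula gives $\Pi(m')\le\Pi(m)-D^2/3+o(1)d^2$. For a small constant $c_0$, the function $V=\Pi+c_0d^2$, evaluated at $\bar w_t$, therefore satisfies

$$V_{t+1}\le V_t-c\,(D_t^2+d_t^2)+Cq^{t-t_1}.\tag{15}$$

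The minimum of $V$ is attained exactly on $\Gamma$. The sum $D^2+d^2$ is small only near $\Gamma$ or near the uniform state, where $V=0$.

From now on we fix $\rho\ge\rho_0$ and $\eta$, and constants may depend on them. By (15), every orbit comes as close as we wish to $\Gamma$ or to the uniform state, within a time independent of $f$. After a late time, $V$ can increase only by an arbitrarily small amount. For $\mu\le1$, all orbits therefore converge uniformly to $\Gamma$.

For $\mu>1$ we obtain a criterion. *There are $\tau_0>0$ and $k_0$ such that the orbits with $\big||\bar m_t|-m_*\big|\le2\tau_0$ for $k_0\le t\le2k_0$ converge uniformly to $\Gamma$.* Indeed, on this interval $D_t\le C\tau_0$ and $d_{t+1}\le d_t/2+CD_t+Cq^{t-t_1}$. For small $\tau_0$ and large $k_0$, the value $V_{2k_0}$ is then close to the negative minimum of $V$. By (15), the uniform state is out of reach.

To leave the uniform state when $\mu>1$, we use *one biased step*, in which $g(\theta-\Theta)$ is replaced by

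$$g(\theta-\Theta)\,\frac{1+\zeta\cos\theta}{1+\zeta a\cos\Theta}.\tag{16}$$

This sends $f=1$ to the homogeneous state $1+\zeta(1-a^2)\cos\theta+O(\zeta^2)$. There $|m|$ is of order $\zeta$ and $d=O(\zeta^2)$, so $V<0$ for every small $\zeta>0$. The subsequent orbit converges to $\Gamma$.

Coupling the Poisson processes shows that $\|\Phi f-\Phi\tilde f\|_1\le(1+2n\sup\tilde\varrho)\|f-\tilde f\|_1$, with or without bias. Densities close enough to $1$ therefore meet the criterion some time after a biased step. Those close enough to $\Gamma$ meet it without bias. Hence, *for every small $\zeta$, at most one biased step, at a suitably chosen bounded time, makes all orbits converge uniformly to $\Gamma$.*

We now turn to the particles. Call an event *typical* if it fails with probability at most $e^{-cN}$ for large $N$, uniformly in the initial configuration. The link to the map is the following statement. *For any $T$ and $\tau$ one can construct, from the first six steps of a run, a density $f$ such that typically*

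$$\Big|\frac1N\sum_je^{i\theta_j(7+t)}-\iint e^{i\theta}\,\Phi^tf\Big|\le\tau\qquad(0\le t\le T).\tag{17}$$

*The same holds if one later step is biased, both for the particles and in the map.*

Let $\nu_t$ be the empirical law of the triples $(x_j/L,\theta_j,\Theta_j)$, and let $\nu[f]$ be the law of $(x,\theta,\Theta_{x,\theta})$ under $f$. We compare such laws in the bounded Lipschitz distance. Call $f$ admissible if it is bounded and a shift of $\theta$ by $h$ changes it by at most $Ch$ in $L^1$. The map $\Phi$ preserves this property.

It suffices to establish two facts. First, $\nu_7$ is typically as close as we wish to some $\nu[f]$, where $f$ is admissible with constants independent of the accuracy. Second, typically $\nu_{t+1}$ is close to $\nu[\Phi f]$ whenever $\nu_t$ is sufficiently close to $\nu[f]$. We proceed in five steps. They use only that the noise density is bounded and is $L^1$-Lipschitz under shifts of $\theta$ and of $\Theta$, so they cover (16) as well.

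i) *Most particles have regular surroundings.* Given the past, the directions are independent with bounded densities. By (9), for $t\ge6$ the joint density of $(x_j/L,\theta_j)$ for any $l$ particles is at most $C_1^l$. In particular, a fixed box of volume $\omega$ in this space holds more than $3C_1\omega N$ particles with probability at most $(e/3)^{3C_1\omega N}$.

Call particle $j$ $(K,s)$-regular if at most $K$ particles lie within distance 4 of it, none lies at a distance between $1-2s$ and $1+2s$, and $|S_j|\ge s$. Consider independent uniform particles. The probabilities that $\tau N$ of them violate the first condition, or satisfy it but violate the second or the third, are at most

$$C^NK^{-\tau N/9},\qquad(CKs/\tau)^{\tau N/2K},\qquad2^N(Cs)^{\tau N/K}.$$

These are union bounds. In the first case, $\tau N/9$ particles lie in at most $9N/K$ cells of a tiling by squares of side between 4 and 8. In the second, there are $\tau N/2K$ disjoint pairs at nearly unit distance. In the third, there are $\tau N/K$ particles, no two of them neighbors, each with its direction confined to an arc of length $Cs$.

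Taking $K$ large and then $s$ small overcomes the factor $C_1^N$. So, for any $\tau$, typically all but $\tau N$ particles are regular for suitable $K$ and $s$.

ii) *The next configuration is close to one of independent particles.* Choose a small $\tau_1$, with corresponding $(K_1,s_1)$. Then choose $\tau_2\le\tau_1/K_1$, with corresponding $(K_2,s_2)$. Finally divide the circle into equal arcs of length $h\ll\tau_2s_2/K_2$.

Let $\alpha_j$ be the arc containing $\theta_j(t)$. Let $\hat\Theta_j$ be the value of $\Theta_j(t)$ computed from the midpoints of the arcs. Conditionally on the arcs and on the history before time $t$, define independent *model particles* by

$$\hat x_j=x_j(t)+ve^{i\alpha_j'}+z_j,\qquad\hat\theta_j\ \text{with density}\ g(\cdot-\hat\Theta_j).$$

Here $\alpha_j'$ is uniform in $\alpha_j$, and $z_j$ is uniform in a disk of radius $s_1$.

We can couple $\alpha_j'$ to $\theta_j(t)$ with failure probability $Ch$, independently for each $j$. For a $(K_2,s_2)$-regular particle, $|\hat\Theta_j-\Theta_j(t)|\le CK_2h/s_2$. Hence $\hat\theta_j$ can then be coupled to $\theta_j(t+1)$ with a failure probability of this order, again independently. Typically, all but $2\tau_2N$ particles are matched, meaning that $|\hat x_j-x_j(t+1)|\le s_1$ and $\hat\theta_j=\theta_j(t+1)$.

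Consider a matched particle that is $(K_1,s_1)$-regular at time $t+1$. It has the same neighbors and mean direction in both systems, unless it is within distance 2 of the real or model position of an unmatched particle. There are at most $4K_1\tau_2N$ such exceptions. Thus $\nu_{t+1}$ is within $C\tau_1$ of the empirical law of the model, even if we discard the model particles with more than $K_1$ neighbors.

iii) *The mean density of the model has no microscopic structure.* Let $I(x,\theta)$ be the average over $j$ of the densities of $(\hat x_j/L,\hat\theta_j)$. Omit the at most $\tau_2N$ particles that violate the first regularity condition at time $t$. For each $\theta$, what remains is a sum over the arcs of a function bounded by $CK_2/s_1^2$, convolved with the uniform measure on a circular arc of radius $\kappa$.

By van der Corput's lemma, the Fourier coefficients of that measure are at most $C/(h\sqrt{|k|})$. Let $I_R$ be the smooth mollification of $I$ in $x$ on the scale $1/R$. Parseval's identity then gives $\|I-I_R\|_1\le3\tau_2$ for a large $R$ independent of $N$.

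By the box estimate in i), typically $I_R\le C$, with $C$ independent of $h$ and $R$. Being a mixture of noise densities, $I_R$ is admissible.

iv) *The model has Poisson statistics.* Let $f'$ be a bounded density with $\|f'-I\|_1\le C\tau_2$, determined by the data on which we conditioned. Each model particle falls in a given unit disk with probability at most $C/(hv)$. This tends to zero because $v=\kappa L$.

Independent points, present with probabilities $p_l$, are within total variation distance $\sum_lp_l^2$ of a Poisson process of the same intensity [13]. The directions around a point are therefore asymptotically Poisson. Their intensity is $n$ times the average of $I$ over a disk of radius $1/L$, and by iii) this average is within $C\tau_2$ of $f'$ in $L^1$.

Average a bounded test function over the model triples, discarding particles with more than $K_1$ neighbors. For large $K_1$, its expectation is within $C\tau_1$ of its value under $\nu[f']$. Changing one particle changes the average by at most $CK_1/N$. By the bounded differences inequality [14], a deviation $\tau_1$ has probability at most $2\exp(-c\tau_1^2N/K_1^2)$.

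Finitely many test functions suffice. With ii), $\nu_{t+1}$ is thus typically within $C\tau_1$ of $\nu[f']$. Taking $t=6$ and $f'=I_R$ proves the first fact.

v) *The mean density of the model is given by the map.* Let $f$ be admissible. Define $\Phi_hf$ as in (8), but with the direction of the step resampled uniformly within its arc. For every $S$,

$$\int\min\big(1,\,h/|e^{i\theta}+S|\big)\,d\theta\le Ch\log(1/h).$$

A shift of $\theta$ by at most $h$ therefore changes $f(x,\theta)\langle g(\theta'-\Theta_{x,\theta})\rangle$ by at most $Ch\log(1/h)$ in $L^1$. This also bounds $\|\Phi_hf-\Phi f\|_1$.

Replacing $\hat\Theta_j$ by $\Theta_j(t)$ and dropping $z_j$ changes $I_R$ by at most $C\tau_2$ in $L^1$. The result is the integral against $\nu_t$ of an $L^1$-valued function that is Lipschitz in $(x,\Theta)$ and constant in $\theta$ on each arc. As $\nu_t$ approaches $\nu[f]$, this integral approaches the mollification of $\Phi_hf$, uniformly over admissible $f$ with given constants. By the Fourier estimate of iii), that mollification is close to $\Phi_hf$ for large $R$.

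So $\|I-\Phi f\|_1\le C\tau_2$ when $h$ is small and $\nu_t$ is close enough to $\nu[f]$. Step iv) with $f'=\Phi f$ proves the second fact, and hence (17).

It remains to pass to *infinite times*. By the Markov property, (17) applies to any window of time. For $\mu\le1$, the uniform convergence of all orbits then gives (5) at once.

For $\mu>1$ we compare the costs of entering and leaving the moving state, an idea taken from Freidlin and Wentzell [15]. Let $E_t$ be the event that $|\sqrt n\,v_a-m_*|\le\tau_0$ throughout $[t-k_0,t]$. Apply (17) to a window beginning at $t-2k_0$. On $E_t$, the shadowing orbit meets the criterion stated after (15). There are therefore $T_0$ and $c_1>0$ such that

$$\mathbb P(E_t\text{ holds and }E_{t+T_0}\text{ fails})\le e^{-c_1N}.$$

Choose $\zeta$ small, with $3\zeta<c_1/2$. From any configuration at time $t$, run six steps and construct the density in (17). Then bias the one step, if any, that sends its orbit to $\Gamma$. There are only finitely many choices of this step, so (17) applies. Under the modified dynamics $E_{t+T}$ has probability at least $1/2$, for a suitable multiple $T$ of $T_0$.

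The likelihood ratio of the modified to the true dynamics is at most $[(1+\zeta)/(1-\zeta)]^N\le e^{3\zeta N}$. The probability $P_t$ that $E_t$ fails in the true dynamics therefore obeys

$$P_{t+T}\le\Big(1-\tfrac12e^{-3\zeta N}\Big)P_t+\frac T{T_0}\,e^{-c_1N}.\tag{18}$$

Hence $\limsup_tP_t\le Ce^{-c_1N/2}$. On $E_t$, a further use of the criterion and of (17) brings $v_a$ within any prescribed $\tau$ of $\bar v$ after a fixed time. This proves (5) and completes the proof of (A).

We now prove (B), returning to the original units of length. Here $v$ and $L$ are fixed, $n\to\infty$, and $a\sqrt n\to A=\gamma/(2\sqrt\pi)$. Let $S_t(y)$ be the sum of $e^{i\theta_j(t)}$ over the unit disk $B_y$ around $y$, and put $u_t=S_t/|S_t|$. Write $S_t/\sqrt n=Z_t+G_t$, where $Z_t$ is the conditional mean given the past.

Consider finite windows of time that move to infinity as $N\to\infty$. Each direction can be coupled to an independent uniform one with failure probability at most $\varepsilon\to0$, and free walkers equilibrate by (9). The empirical law of $(x_j,\theta_j)$ therefore tends to the uniform one.

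The conditional central limit theorem now makes the $G_t$ asymptotically independent, centered, circular Gaussian fields, with covariance $|B_y\cap B_{y'}|/\pi$. The mean square of $[S_t(y)-S_t(y')]/\sqrt n$ is at most $C|y-y'|+o(1)$, even when $y'$ is the position of a particle. Also $\mathbb P(|S_t(y)|\le s\sqrt n)\le s^2+o(1)$. These bounds make the fields tight in $L^2$. They also allow us to replace $u_t(x_j)$ by its value at the nearest point of a fine grid in

$$Z_{t+1}(y)=\frac a{\sqrt n}\sum_ju_t(x_j(t))\,\mathbf 1\{x_j(t)+ve^{i\theta_j(t)}\in B_y\}.$$

Every subsequential limit consequently satisfies

$$u_{t+1}=\operatorname{sgn}\big(A\,\mathcal K*u_t+G_{t+1}\big),\qquad\operatorname{sgn}z=z/|z|.\tag{19}$$

Here $\mathcal K$ is the law of a uniform point of the unit disk, displaced by $v$ in a uniform direction.

We apply a contraction argument of Dobrushin's type [16]. The derivative of $\operatorname{sgn}$ at $z$, in a direction making an angle $\varphi$ with $z$, has modulus $|\sin\varphi|/|z|$. The integral of a shifted density $e^{-|z|^2}/\pi$ along any line is at most $1/\sqrt\pi$. Polar coordinates therefore give

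$$\big\langle|\operatorname{sgn}(z+G)-\operatorname{sgn}(z'+G)|\big\rangle\le\frac2{\sqrt\pi}\,|z-z'|.\tag{20}$$

For two solutions of (19) with the same noise, $\sup_y\langle|u(y)-u'(y)|\rangle$ thus contracts by the factor $2A/\sqrt\pi=\gamma/\pi<1$ at each step.

Let $u'$ start from zero $k$ steps earlier. It has mean zero by the symmetry $G\to-G$. Its values at points more than $2k(v+1)+2$ apart are independent. Beyond this distance the correlation $\langle u(y)\overline{u(y')}\rangle$ is therefore at most $2(\gamma/\pi)^k$ in modulus, so its integral is bounded uniformly in $L$. Finally, (2) gives the exact identity

$$N\langle v_a(t+1)^2\rangle=1-a^2+a^2N\Big\langle\Big|\frac1N\sum_ju_t(x_j)\Big|^2\Big\rangle.$$

Since $a^2N\to A^2L^2/\pi$, the right side tends to $1+(A^2/\pi L^2)\iint\langle u(y)\overline{u(y')}\rangle\,dy\,dy'$. This proves (7).

Result (A) establishes, in the limit considered, the continuous transition reported in Ref. [1] and the equality of exponents suggested there. It also shows that, for any given ratio $L/v$, bands cannot make the stationary transition discontinuous once the density is high enough. This agrees with the growth of the crossover size at high density found in Refs. [3,7]. Result (B) shows that at any fixed speed, including the value $0.03$ of Ref. [1], disorder persists up to at least $\pi/4$ of the long-step threshold for $(2\pi-\eta)\sqrt\rho$.

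Several questions remain open. We have not proved a transition for $L\to\infty$ at fixed speed and density, where simulations indicate a discontinuity. Accordingly, the exponents (6) are not claimed for the regime simulated in Ref. [1]. Our $\rho_0$ is not explicit, the ordered side of (A) covers only $\mu<1/\lambda$, and (B) concerns only the disordered side. Beyond $\mu=1/\lambda$ the contraction (13) is lost, and the simple comparison (18) would have to be replaced by one involving inhomogeneous states.
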